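\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cC{\mathcal{C}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Multi-dimensional Szemer\'edi via tiling]{The multi-dimensional Szemer\'edi theorem for the primes via a tiling argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tao--Ziegler and Cook--Magyar--Titichetrakun that a relatively dense set of $d$-tuples of primes contains constellations of every shape. The only deep result used is the Furstenberg--Katznelson theorem. We need neither the asymptotics for linear equations in primes, on which the proofs of Tao--Ziegler and Fox--Zhao rest, nor any weighted hypergraph regularity. Like Fox and Zhao, we sample a random grid of primes. The new step is to bias the sample by tiling a dense model of the primes with grids, after which a standard sieve majorant suffices.
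\end{abstract}

\maketitle

\section{Introduction}

Write $[N]$ for the set of positive integers not exceeding $N$. The subject begins with the following result.

\begin{theorem}[Szemer\'edi's theorem]\label{sz-thm}\cite{szemeredi}
Fix $k\geq 1$ and $\delta>0$. For all large $N$, any set of at least $\delta N$ elements of $[N]$ contains a $k$-term arithmetic progression with positive common difference.
\end{theorem}

Given $v_1,\ldots,v_k\in\Z^d$, a \emph{constellation} of that shape is a set $\{a+rv_1,\ldots,a+rv_k\}$ with $a\in\Z^d$ and $r$ a positive integer. Furstenberg and Katznelson showed that progressions may be replaced by constellations.

\begin{theorem}[Multidimensional Szemer\'edi theorem]\label{fk-thm}\cite[Theorem B]{fk}
Fix $d\geq 1$, $v_1,\ldots,v_k\in\Z^d$ and $\delta>0$. For all large $N$, any $A\subset [N]^d$ with $|A|\geq\delta N^d$ contains a constellation of shape $v_1,\ldots,v_k$.
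\end{theorem}

In another direction, Green and Tao replaced the integers by the set $\cP$ of primes.

\begin{theorem}[Szemer\'edi's theorem in the primes]\label{gt-thm}\cite{gt-primes}
Fix $k\geq 1$ and $\delta>0$. For all large $N$, any $A\subset\cP\cap[N]$ with $|A|\geq\delta|\cP\cap[N]|$ contains a $k$-term arithmetic progression with positive common difference.
\end{theorem}

This paper gives a new proof of the common extension of these results, which Tao conjectured in \cite{gauss}.

\begin{theorem}[Multidimensional Szemer\'edi theorem in the primes]\label{main}
Fix $d\geq 1$, $v_1,\ldots,v_k\in\Z^d$ and $\delta>0$. For all large $N$, any $A\subset(\cP\cap[N])^d$ with $|A|\geq\delta|\cP\cap[N]|^d$ contains a constellation of shape $v_1,\ldots,v_k$.
\end{theorem}

Cook and Magyar \cite{cook} treated shapes in which no two points agree in any coordinate. For other shapes the events $a+rv_j\in\cP^d$ are strongly dependent, and the method of \cite{gt-primes} does not apply directly. We know of three proofs of the general case. Cook, Magyar and Titichetrakun \cite{cmt} rebuild the hypergraph regularity and removal lemmas for hypergraphs with weights on faces of all dimensions. Tao and Ziegler \cite{tz} prove a weighted Furstenberg correspondence principle. Fox and Zhao \cite{fox} replace that principle by a brief sampling argument. The last two proofs both require the asymptotics of Green, Tao and Ziegler \cite{linprimes}, \cite{mobius}, \cite{gtz} for linear forms in primes. These occupy over two hundred pages, and combine sieve theory and transference with the inverse theorem for the Gowers norms and the orthogonality of the M\"obius function to nilsequences.

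Our proof keeps only the sieve and a light form of transference, and we prove both in full. Apart from Theorem \ref{fk-thm}, we quote only textbook facts such as Chebyshev's bounds. This is the sense in which the proof is simpler. A reader who takes \cite{linprimes}, \cite{mobius}, \cite{gtz} for granted will still find the deduction in \cite{fox} shorter.

To see why those results were needed, recall the argument of Fox and Zhao, which adapts one of Varnavides \cite{var}. Take $m$ so large that Theorem \ref{fk-thm} applies in $[m]^d$ at density $\delta/2$, and choose a homothetic copy of $[m]^d$ in $\cP^d$ at random. After the $W$-trick, the asymptotics for primes show that these grids cover $\cP^d$ almost evenly. Hence $A$ has density at least $\delta/2$ in one of them. If we sample from a sieve majorant instead, the argument becomes circular. A majorant that controls $m$ linear forms gives the primes a density of only $O(1/m)$, and this lower density calls for a larger $m$.

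However, the grid need not be chosen uniformly. Any distribution on prime grids that covers $\cP^d$ almost evenly will serve. For a \emph{dense} subset of a large box $[M]^d$, such a distribution comes from a second application of Theorem \ref{fk-thm}: remove disjoint grids until almost nothing is left. A low density now forces $M$ to be large, but has no effect on $m$. We carry out this tiling in a dense model $g$ of the primes and transfer it back. The averages to be transferred contain at most $2dm$ prime factors, together with a number of factors of $g$ that grows with $M$. We choose $g$ so that the latter factors make no demand on the sieve, and this breaks the circle.

To our knowledge, the tiling and this use of the dense model are new. The other ingredients are adapted from earlier work. The second moment argument is that of \cite{fox}. Dense models originate in \cite{gt-primes}, \cite{tz-poly}, with simpler constructions in \cite{gowers}, \cite{rttv}; as in \cite{gt-primes} and \cite{ttv}, ours is built from the test functions themselves. Our test functions follow Zhao \cite{zhao}. Lemmas \ref{negligible} and \ref{densify} are versions of the strong linear forms lemma and the densification argument of Conlon, Fox and Zhao \cite{cfz}. The majorant is the smoothed Goldston--Y{\i}ld{\i}r{\i}m weight of \cite[Appendix D]{linprimes} and \cite[\S\S 8--9]{cfz-exp}.

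\section{The sampling principle}

Objects may depend on an index $n\to\infty$ unless they are called \emph{fixed}. The symbols $o(1)$, $O(\cdot)$, $\ll$, $\gg$ refer to this limit, and we discard finitely many $n$ without comment. Let $q=q_n$ be a prime tending to infinity, and let $G:=\Z/q\Z$. We write $\E$ for the uniform average over a finite set.

\begin{definition}[Pseudorandomness]
A \emph{system} is a fixed list of non-zero linear forms $\psi_1,\ldots,\psi_J$ with integer coefficients, no two of which are proportional. We regard them as maps $V\to G$, where $V$ is the appropriate power of $G$. A function $\nu:G\to[1/2,\infty)$ is \emph{$L$-pseudorandom} if
$$\E_{z\in V}\prod_{j=1}^J\nu(\psi_j(z))=1+o(1)$$
for every system with $J\leq L$.
\end{definition}

The next result says that the grids in the support of any $f\leq\nu$ can detect a positive average. The essential point is that $L$ does not depend on the size of that average.

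\begin{proposition}[Sampling principle]\label{sampling}
For fixed $d\geq1$ and $m\geq 2$ there is a fixed $L$ with the following property. Let $\nu$ be $L$-pseudorandom, let $0\leq f\leq\nu$, and put $F(x):=f(x_1)\cdots f(x_d)$. Suppose that $u:G^d\to[-1,1]$ obeys
\begin{equation}\label{hyp}
\sum_{c\in[m]^d}u(a+rc)\leq 0
\end{equation}
whenever $a\in G^d$, $r\in G\setminus\{0\}$ and $F$ is positive on $a+r[m]^d$. Then $\E\, uF\leq o(1)$.
\end{proposition}

We deduce this from a dense model theorem. Given $g:G\to[0,1]$, a \emph{$g$-polynomial} on $V$ is a fixed real polynomial in finitely many expressions $g(\psi(z))$, where each $\psi$ is a fixed integer linear form. There is no limit on the number of these forms.

\begin{proposition}[Dense model]\label{model}
For fixed $t\geq1$ there is a fixed $L>t$ with the following property. Let $\nu$ be $L$-pseudorandom, let $0\leq f\leq\nu$, and fix $\eta>0$. After passing to a subsequence, there is a function $g:G\to[0,1]$ such that
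\begin{equation}\label{transfer}
\Big|\E_{z\in V}P(z)\Big(\prod_{j=1}^J f(\psi_j(z))-\prod_{j=1}^J g(\psi_j(z))\Big)\Big|\leq\eta+o(1)
\end{equation}
for every system with $J\leq t$ and every $g$-polynomial $P:V\to[-1,1]$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{sampling}, assuming Proposition \ref{model}]
Take $L$ from Proposition \ref{model} with $t:=2dm$. If the conclusion fails, we may pass to a subsequence on which $\E\,uF\geq 2\eps$ for some fixed $\eps>0$.

By a \emph{grid} we mean a subset of $\Z^d$ of the form $a_0+r_0[m]^d$ with $r_0$ a positive integer. Using Theorem \ref{fk-thm}, fix $M$ so that every set of at least $\eps M^d$ points of $[M]^d$ contains a grid. For each $Y\subset[M]^d$, fix a maximal family $\cT(Y)$ of disjoint grids in $Y$. It covers all but at most $\eps M^d$ points of $Y$. Now fix $0<\eta<1$, small in terms of $d,m,M,\eps$, and let $g$ be given by Proposition \ref{model}.

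For $z=(a,r)\in G^d\times G$, a product set $Q=Q_1\times\cdots\times Q_d\subset[M]^d$ and a point $c\in Q$, put
$$f_Q(z):=\prod_{i=1}^d\prod_{j\in Q_i}f(a_i+jr),\qquad
f_{Q,c}(z):=\prod_{i=1}^d\prod_{j\in Q_i\setminus\{c_i\}}f(a_i+jr).$$
We abbreviate $\{c\}$ to $c$, so that $f_c(z)=F(a+rc)$ and $f_Q=f_cf_{Q,c}$. The same notation applies to $g$.

We first tile the model. Given $z$, form random sets $Y_1,\ldots,Y_d\subset[M]$ by placing $j$ in $Y_i$ with probability $g(a_i+jr)$, independently for all pairs $(i,j)$. Write $Y:=\prod_iY_i$ and $Y^Q:=\prod_i(Y_i\cup Q_i)$. For a grid $Q\subset[M]^d$ and a point $c\in[M]^d$, set
$$\pi_Q(z):=\mathbf P\big(Q\in\cT(Y^Q)\big),\qquad
\rho_c(z):=\mathbf P\big(\cT(Y^c)\text{ does not cover }c\big).$$
These are $g$-polynomials with values in $[0,1]$. We claim that
\begin{equation}\label{tiling}
\sum_{Q\ni c}\pi_Q\,g_{Q,c}=1-\rho_c,\qquad \sum_{c\in[M]^d}\rho_c\,g_c\leq\eps M^d,
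\end{equation}
where sums over $Q$ always run over grids in $[M]^d$. Indeed, for $c\in Q$ we have $Q\in\cT(Y^c)$ exactly when $Q\subset Y^c$ and $Q\in\cT(Y^Q)$, since $Y^c=Y^Q$ on the first of these two events. The first event has probability $g_{Q,c}$ and involves only pairs $(i,j)$ with $j\in Q_i$. The second involves only the other pairs, so it is independent of the first. As the grids in $\cT(Y^c)$ are disjoint, the identity in \eqref{tiling} follows. In the same way, $\rho_cg_c$ is the probability that $c$ lies in $Y$ and is not covered by $\cT(Y)$, which gives the inequality.

We now give the set $a+rQ$ the weight $\pi_Q(z)f_Q(z)$, and consider
$$S:=\sum_Q\E_z\,\pi_Q(z)f_Q(z)\sum_{c\in Q}u(a+rc).$$
The terms with $r\neq0$ are non-positive by \eqref{hyp}. Pseudorandomness for the forms $x+jr$, $j\in[L]$, gives $\|\nu\|_\infty^L\ll q^2$. So the terms with $r=0$ contribute $O(q^{2dm/L-1})=o(1)$, and $S\leq o(1)$.

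To bound $S$ from below, fix $Q$ and $c\in Q$, and define
$$\Delta(x):=\E_{r\in G}\big(\pi_Q\cdot(f_{Q,c}-g_{Q,c})\big)(x-rc,r)\qquad(x\in G^d).$$
Expanding $\E\,F\Delta^2$ gives four averages over $(x,r,r')$, with signs $+,-,-,+$. In each of them, $f$ is evaluated at some of the forms
$$x_i,\qquad x_i+(j-c_i)r,\qquad x_i+(j-c_i)r'\qquad(i\in[d],\ j\in Q_i\setminus\{c_i\}),$$
which make up a system of fewer than $t$ forms. The remaining factors form a $g$-polynomial with values in $[0,1]$. By \eqref{transfer}, all four averages are within $\eta+o(1)$ of the one obtained by replacing every $f$ by $g$. Thus $\E\,F\Delta^2\leq4\eta+o(1)$. Since $\E F\leq1+o(1)$, the Cauchy--Schwarz inequality gives
$$\big|\E_z\,u(a+rc)f_c\,\pi_Q\,(f_{Q,c}-g_{Q,c})\big|=|\E\,uF\Delta|\leq2\sqrt\eta+o(1).$$
We sum over $Q$ and $c$ and use the identity in \eqref{tiling} to obtain
\begin{align*}
S&\geq\sum_{c\in[M]^d}\E_z\,u(a+rc)f_c\,(1-\rho_c)-C\sqrt\eta-o(1)\\
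&\geq M^d\,\E\,uF-\sum_{c\in[M]^d}\E\,\rho_cf_c-C\sqrt\eta-o(1),
\end{align*}
where $C$ depends only on $d,m,M$. Finally, $\E\,\rho_cf_c\leq\E\,\rho_cg_c+\eta+o(1)$ by \eqref{transfer}. The inequality in \eqref{tiling} therefore yields
$$S\geq(\eps-\eta)M^d-C\sqrt\eta-o(1).$$
For small $\eta$ this contradicts $S\leq o(1)$.
\end{proof}

We turn to Proposition \ref{model}. Put $s:=2t$ and $L:=2^s+s2^{s-1}$, and let $\nu$ and $f$ be as in that proposition.

\begin{definition}[Structured functions]
A \emph{cylinder product} is a function $b_1\cdots b_s$ of $y\in G^s$, where $b_l:G^s\to[-1,1]$ does not depend on $y_l$. Let $\cC$ be the convex hull of the cylinder products. A function $P:V\to\R$ is \emph{structured} if there is a fixed $K$ such that $P\circ\alpha\in K\cC$ for every affine map $\alpha:G^s\to V$.
\end{definition}

The set $\cC$ is symmetric and closed under multiplication. Hence the structured functions form an algebra of bounded functions containing the fixed constants, and composing with an affine map preserves them. In particular, if $g$ is structured then so is every $g$-polynomial. When $V=G$ it is enough to test $\alpha(y)=y_1+\cdots+y_s$, because $\cC$ is preserved by affine substitutions in the individual variables $y_l$.

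The next lemma shows that structured factors require no extra pseudorandomness.

\begin{lemma}[Removing the majorant]\label{negligible}
Let $\psi_0,\ldots,\psi_J$ be a system with $0\leq J\leq s$, let $|h_1|,\ldots,|h_J|\leq\nu$, and let $P$ be structured. Then
$$\E_{z\in V}\,P(z)\,\big(\nu(\psi_0(z))-1\big)\prod_{j=1}^Jh_j(\psi_j(z))=o(1).$$
\end{lemma}

\begin{proof}
By adjoining new variables as extra forms, with $h_j=1/2$, we may assume that $J=s$. No form vanishes identically on the kernel of another. So there are fixed integer vectors $e_1,\ldots,e_s$ such that $\psi_j(e_l)=0$ if and only if $j=l$. Replace $z$ by $z+\sum_ly_le_l$, average over $y\in G^s$, and write $\nu_j(z,y):=\nu(\psi_j(z+\sum_ly_le_l))$.

For each $z$, the factor $P$ lies in $K\cC$ as a function of $y$. The absolute value of the average in $y$ is thus at most $K$ times the same average with $P$ replaced by some cylinder product $b_1\cdots b_s$, depending on $z$. We absorb $b_j$ into the $j$th factor. It then suffices to show that
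$$T_0:=\E_{z,y}\,(\nu_0-1)H_1\cdots H_s=o(1),$$
where $|H_j|\leq\nu_j$ and neither $H_j$ nor $\nu_j$ depends on $y_j$.

For $0\leq i\leq s$, take two copies $y_l^0,y_l^1$ of each $y_l$ with $l\leq i$. Write $y^\omega:=(y_1^{\omega_1},\ldots,y_i^{\omega_i},y_{i+1},\ldots,y_s)$ for $\omega\in\{0,1\}^i$, and set
$$T_i:=\E\prod_{\omega\in\{0,1\}^i}\Big((\nu_0-1)\prod_{j>i}H_j\prod_{1\leq j\leq i:\ \omega_j=0}\nu_j\Big)(z,y^\omega).$$
For $i<s$, the factors $H_{i+1}$ can be taken outside the average in $y_{i+1}$. Bounding them by $\nu_{i+1}$ and applying Cauchy--Schwarz with that weight, we get
\begin{equation}\label{cs}
T_i^2\leq\Big(\E\prod_{\omega\in\{0,1\}^i}\nu_{i+1}(z,y^\omega)\Big)\,T_{i+1}.
\end{equation}
The $L$ linear forms occurring in $T_s$ make up a system. Indeed, those with different $j$ have non-proportional $z$-parts, and those with the same $j$ involve different sets of $y$-variables. Expanding the factors $\nu_0-1$ therefore gives $T_s=(1-1)^{2^s}+o(1)=o(1)$. Up to renaming variables, the bracket in \eqref{cs} involves a subsystem, so it equals $1+o(1)$. Hence $T_0=o(1)$.
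\end{proof}

We take $g$ to be a nearly best structured approximation to $f$ in the mean square.

\begin{lemma}[Choice of the model]\label{choice}
Fix $\kappa>0$. After passing to a subsequence, there is a structured $g:G\to[0,1]$ such that $|\E(f-g)b|\leq\kappa+o(1)$ for every structured $b:G\to[-1,1]$.
\end{lemma}

\begin{proof}
Put $\Phi(b):=\E(2fb-b^2)$. Let $\sigma\leq2$ be the supremum of $\limsup_n\Phi(g)$ over all structured $g:G\to[0,1]$. We claim that $\limsup_n\Phi(b)\leq\sigma$ for every structured $b:G\to\R$. Let $\bar b$ be the truncation of $b$ to $[0,1]$. Checking the cases $b<0$ and $b>1$, we find that
$$2fb-b^2\leq2f\bar b-\bar b^2+2(\nu-1)\max(b-1,0).$$
By the Weierstrass theorem, $\bar b$ and $\max(b-1,0)$ are uniformly within any fixed $\tau>0$ of structured functions, the first of which can be taken with values in $[0,1]$. Lemma \ref{negligible} with $J=0$ and the bound $\E f\leq\E\nu=1+o(1)$ now give $\limsup_n\Phi(b)\leq\sigma+O(\tau)$. This proves the claim.

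Choose a structured $g:G\to[0,1]$ and a subsequence on which $\Phi(g)\geq\sigma-\kappa^2$. Let $b:G\to[-1,1]$ be structured, and set it equal to zero at the discarded indices. Along the subsequence,
$$\pm2\kappa\,\E(f-g)b=\Phi(g\pm\kappa b)-\Phi(g)+\kappa^2\E b^2\leq2\kappa^2+o(1),$$
as required.
\end{proof}

Now take a system $\psi_1,\ldots,\psi_J$ with $1\leq J\leq t$ and a structured $P:V\to[-1,1]$, and write
$$\Lambda(h_1,\ldots,h_J):=\E_{z\in V}\,P(z)\prod_{j=1}^Jh_j(\psi_j(z)).$$
For each $j$ we have $\Lambda(h_1,\ldots,h_J)=\E\,h_jD_j$, where
\begin{equation}\label{dual}
D_j(x):=\E_{z:\,\psi_j(z)=x}\,P(z)\prod_{l\neq j}h_l(\psi_l(z)).
\end{equation}

\begin{lemma}[Densification]\label{densify}
Suppose that $|h_1|,\ldots,|h_J|\leq\nu$. For each $j$ there is a function $h_j':G\to[-1/2,1/2]$ with
$$\Lambda(h_1,\ldots,h_J)^2\leq2\Lambda(h_1,\ldots,h_{j-1},h_j',h_{j+1},\ldots,h_J)+o(1).$$
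\end{lemma}

\begin{proof}
Write $D:=D_j$. Let $D^*\geq|D|$ be obtained from \eqref{dual} by replacing $P$ by $1$ and each $h_l$ by $\nu$. We expand $D^2$ and $(D^*)^2$ as averages over pairs $z,z+z'$ with $z'\in\ker\psi_j$, parametrising this kernel by a fixed integer basis. The forms $\psi_l(z)$ for all $l$, together with $\psi_l(z+z')$ for $l\neq j$, make up a system of $2J-1\leq s$ forms, because no $\psi_l$ with $l\neq j$ vanishes identically on the kernel. Also $P(z)P(z+z')$ is structured. So Lemma \ref{negligible} gives $\E(\nu-1)D^2=o(1)$, while pseudorandomness gives $\E(D^*-1)^2=o(1)$.

The truncation $D'$ of $D$ to $[-1,1]$ obeys $|D-D'|\leq|D^*-1|$, and hence $\E(D-D')^2=o(1)$. By Cauchy--Schwarz,
$$(\E\,h_jD)^2\leq(\E\nu)(\E\,\nu D^2)=\E D^2+o(1)=\E\,D'D+o(1).$$
We take $h_j':=D'/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Take $g$ from Lemma \ref{choice}, with $\kappa$ small in terms of $t$ and $\eta$. Then the function $P$ in \eqref{transfer} is structured. By telescoping, the average in \eqref{transfer} is a sum of $J$ terms. After reordering the forms, each term is $2^J\Lambda(h_1,\ldots,h_J)$, where $h_1=(f-g)/2$ and every other $h_j$ is $f/2$ or $g/2$. Since $\nu\geq1/2$, we can apply Lemma \ref{densify} for $j=2,\ldots,J$ in turn. This gives
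$$|\Lambda(h_1,\ldots,h_J)|^{2^{J-1}}\leq C_t\,|\E(f-g)D|+o(1),$$
where $C_t$ depends only on $t$, and $D:G\to[-1,1]$ is the function $D_1$ of \eqref{dual} formed from $h_2',\ldots,h_J'$.

By Lemma \ref{choice}, it only remains to check that $D$ is structured. Choose $e_1,\ldots,e_s\in V$ with $\psi_1(e_l)=1$ for all $l$, and $\psi_l(e_l)=0$ for $2\leq l\leq J$. Then
$$D(y_1+\cdots+y_s)=\E_{z\in\ker\psi_1}\,P\Big(z+\sum_ly_le_l\Big)\prod_{j=2}^Jh_j'\Big(\psi_j\Big(z+\sum_ly_le_l\Big)\Big).$$
For each $z$, the factor $P$ lies in $K\cC$ and the factor $h'_j$ does not depend on $y_j$. So the right-hand side lies in $K\cC$.
\end{proof}

This completes the proof of Proposition \ref{sampling} as well. Combining it with Theorem \ref{fk-thm} gives a relative theorem in which density is measured against $f$ rather than $\nu$. From now on we identify $G$ with $[q]$.

\begin{theorem}[Relative multidimensional Szemer\'edi theorem]\label{relative}
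Fix $d\geq1$, $v_1,\ldots,v_k\in\Z^d$ and $0<\delta\leq1$. There is an $L$, depending only on these data, with the following property. Let $\nu$ be $L$-pseudorandom, and let $0\leq f\leq\nu$ be supported on $[q/2]$, with $\E f\gg1$. If $A\subset[q/2]^d$ obeys
$$\E_{x\in G^d}1_A(x)f(x_1)\cdots f(x_d)\geq\delta(\E f)^d,$$
then $A$ contains a constellation of shape $v_1,\ldots,v_k$ for all large $n$.
\end{theorem}

\begin{proof}
Fix $m\geq2$ so that Theorem \ref{fk-thm} holds for this shape in $[m]^d$ at density $\delta/2$, and take $L$ from Proposition \ref{sampling}. If the conclusion fails, pass to a subsequence on which $A$ contains no such constellation. Put $u:=1_A-\delta/2$.

Suppose that $r\neq0$ and that $F$ is positive on $a+r[m]^d$. Then all the residues $a_i+jr$ with $j\in[m]$ lie in $[q/2]$. Consecutive ones differ, as integers, by the unique $r'\in(-q/2,q/2)$ congruent to $r$. Thus $a+r[m]^d$ is a grid in $\Z^d$ with step $|r'|$. By the choice of $m$, fewer than $\delta m^d/2$ of its points lie in $A$, which is \eqref{hyp}. Proposition \ref{sampling} now gives $\E\,uF\leq o(1)$, whereas $\E\,uF\geq\frac\delta2(\E f)^d\gg1$.
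\end{proof}

\section{Proof of Theorem \ref{main}}

Assume that there are counterexamples $A\subset(\cP\cap[N])^d$, with $d$, $\delta$ and the shape fixed, along a sequence $N=N_n\to\infty$. We use the $W$-trick, as in \cite{gt-primes}. Put
$$w:=\log\log\log N,\qquad W:=\prod_{p\leq w}p,\qquad\lambda:=\frac{\phi(W)}{W}\log N,$$
where $\phi$ is Euler's function, and choose a prime $q$ with $2N/W<q\leq4N/W$. For $b\in[W]$ coprime to $W$, let
$$X_b:=\{x\in\Z:Wx+b\in\cP\cap(\sqrt N,N]\}\subset[q/2].$$
We need the following standard estimate, whose proof is given below.

\begin{proposition}[Sieve majorant]\label{sieve}
For each fixed $L\geq1$ there are a constant $c_L>0$, depending only on $L$, and functions $\nu_b\geq c_L\lambda1_{X_b}$ on $G$, such that
\begin{equation}\label{forms}
\E_{z\in V}\prod_{j=1}^J\nu_{b_j}(\psi_j(z))=1+o(1)
\end{equation}
for every system with $J\leq L$ and all $b_1,\ldots,b_J\in[W]$ coprime to $W$.
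\end{proposition}

Chebyshev's bound gives $|A|\gg(N/\log N)^d$. This remains true after we delete the points having a coordinate at most $\sqrt N$. By the pigeonhole principle, there are $b_1,\ldots,b_d\in[W]$ coprime to $W$ for which the set
$$A':=\{x\in\Z^d:Wx+(b_1,\ldots,b_d)\in A\}$$
has size $\gg(N/(\phi(W)\log N))^d\gg(q/\lambda)^d$. Let $X:=X_{b_1}\cup\cdots\cup X_{b_d}$. Then $A'\subset X^d$, so $|X|\gg q/\lambda$. Proposition \ref{sieve} with $L=1$ gives $|X|\ll q/\lambda$. Hence $|A'|\geq\delta'|X|^d$ for some $0<\delta'\leq1$ depending only on $d$ and $\delta$.

Now take $L$ from Theorem \ref{relative} for the density $\delta'$. Apply Proposition \ref{sieve} with this $L$, and set
$$\nu:=\frac12+\frac1{2d}\sum_{i=1}^d\nu_{b_i},\qquad f:=\frac{c_L\lambda}{2d}\,1_X.$$
Multiplying out and using \eqref{forms} shows that $\nu$ is $L$-pseudorandom. Also $0\leq f\leq\nu$ and $\E f\gg1$. By Theorem \ref{relative}, $A'$ contains a constellation of shape $v_1,\ldots,v_k$ for large $n$. So does $A$, which is a contradiction.

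\begin{proof}[Proof of Proposition \ref{sieve}]
We follow the computation in \cite[Appendix D]{linprimes} and \cite[\S9]{cfz-exp}. Fix a smooth $\chi:\R\to[0,1]$ supported on $[-1,1]$ with $\chi(0)=1$. Put $c_\chi:=\int_0^\infty\chi'(x)^2\,dx>0$ and $R:=q^{1/(10L)}$. With $\mu$ the M\"obius function, define
$$\nu_b(x):=\frac{\phi(W)\log R}{c_\chi W}\Big(\sum_{e\mid Wx+b}\mu(e)\chi\Big(\frac{\log e}{\log R}\Big)\Big)^2\qquad(x\in[q]).$$
The inner sum equals $1$ on $X_b$, which gives the lower bound. Also $\nu_b\ll R^2\log R$ everywhere.

To prove \eqref{forms}, identify $V$ with a power of $[q]$ and cut it into boxes with sides between $q^{1/2}$ and $2q^{1/2}$. Discard a box if, for some $j$, the integer values of $\psi_j$ on it do not lie in a single interval $(iq,(i+1)q]$ with $i\in\Z$. On such a box $\psi_j$ is within $O(q^{1/2})$ of a multiple of $q$. So the discarded boxes contribute $O(q^{-1/2}R^{2L}\log^LR)=o(1)$.

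On each remaining box, the $j$th divisor sum runs over the divisors of $\theta_j(z):=W\psi_j(z)+b_j'$, for some integer $b_j'\equiv b_j\pmod W$. Expanding the squares gives at most $R^{2L}$ terms, each periodic in every variable with period at most $R^{2L}$. We may average each term over a full period instead of over the box, at a total cost of $O(q^{-1/2}R^{4L}\log^LR)=o(1)$.

Fourier inversion for $e^x\chi(x)$ gives $\chi(x)=\int_\R\beta(\xi)e^{-(1+i\xi)x}\,d\xi$ with $\beta$ rapidly decreasing. Write $s_j:=(1+i\xi_j)/\log R$ and $s_j':=(1+i\xi_j')/\log R$. By the Chinese remainder theorem, the average over the box is then
\begin{equation}\label{euler}
\Big(\frac{\phi(W)\log R}{c_\chi W}\Big)^J\int_{\R^{2J}}\prod_pE_p\prod_{j=1}^J\beta(\xi_j)\beta(\xi_j')\,d\xi_j\,d\xi_j'+o(1),
\end{equation}
where
$$E_p:=\E_{z\bmod p}\prod_{j:\ p\mid\theta_j(z)}(1-p^{-s_j})(1-p^{-s_j'}).$$
If $p\leq w$ then $E_p=1$. If $p>w$, the $\psi_j$ are non-zero and pairwise non-proportional modulo $p$. So each event $p\mid\theta_j(z)$ has probability $1/p$, and any two of them hold together with probability $1/p^2$. In particular, the terms of the expanded Euler product have absolute sum at most $\prod_p(1+O(p^{-1-1/\log R}))\ll\log^{O(1)}R$. This justifies the interchange of sum and integral in \eqref{euler}. By the decay of $\beta$, it also lets us restrict the integral to $|\xi_j|,|\xi_j'|\leq\log^{1/2}R$. The same probabilities give
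$$E_p=1-\frac1p\sum_{j=1}^J\big(p^{-s_j}+p^{-s_j'}-p^{-s_j-s_j'}\big)+O(p^{-2})\qquad(p>w).$$

Let $\zeta_W(1+s):=\prod_{p>w}(1-p^{-1-s})^{-1}$ for $\operatorname{Re}s>0$. The simple pole of the zeta function gives $\zeta_W(1+s)=(1+o(1))\phi(W)/(Ws)$, uniformly for $|s|\ll\log^{-1/2}R$. On the restricted range we therefore have
\begin{align*}
\prod_pE_p&=(1+O(1/w))\prod_{j=1}^J\frac{\zeta_W(1+s_j+s_j')}{\zeta_W(1+s_j)\zeta_W(1+s_j')}\\
&=(1+o(1))\Big(\frac{W}{\phi(W)\log R}\Big)^J\prod_{j=1}^J\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}.
\end{align*}
Finally, writing $(2+i\xi+i\xi')^{-1}=\int_0^\infty e^{-(2+i\xi+i\xi')x}\,dx$ shows that
$$\int_{\R^2}\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\beta(\xi)\beta(\xi')\,d\xi\,d\xi'=\int_0^\infty\chi'(x)^2\,dx=c_\chi,$$
and the integral on the left converges absolutely. So \eqref{euler} equals $1+o(1)$, uniformly over the remaining boxes. This proves \eqref{forms}, and with it Theorem \ref{main}.
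\end{proof}

\section{Further remarks}

The parameters were chosen in the order $\delta'$, $m$, $L$, $\eps$, $M$, $\eta$. The loss of density $c_L$ caused by the sieve first enters in $\eps$. It is absorbed by $M$, which affects the coefficients of the linear forms to which pseudorandomness is applied, but not their number.

The only lower bound for primes that we used is Chebyshev's. In particular, the proof needs no equidistribution of the primes in residue classes, and so avoids the Siegel--Walfisz theorem, which enters \cite{tz} and \cite{fox} through \cite{mobius}.

We have not pursued the number of constellations in $A$, for which see \cite{cmt} and \cite[\S4]{tz}. The order $L$ in Theorem \ref{relative} is independent of the density of $f$ in $\nu$, but it does depend on the density of $A$ relative to $f$. Fox and Zhao \cite{fox} suggest that no dependence on density should be needed, and our argument does not decide this.

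\end{document}
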